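\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,slashed,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ub}{\underline{u}}
\newcommand{\Lb}{\underline{L}}
\newcommand{\ab}{\underline{\alpha}}
\newcommand{\tp}{\tau_{+}}
\newcommand{\tm}{\tau_{-}}
\newcommand{\sD}{\slashed{D}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

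\begin{document}
\title[MKG with large and slowly decaying data]{Decay of solutions of the Maxwell Klein Gordon equations with large and slowly decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove decay estimates for the massless Maxwell Klein Gordon equations in $(3+1)$ dimensions, for data of any size and charge which decay more slowly than the scale invariant rate. If the energy and finitely many derivatives of the data are bounded, with no weight, then the scalar field and the local averages of the electromagnetic field tend to zero uniformly. If the data carry a weight $r^\gamma$ with $0<\gamma<2$, the scalar field decays at the optimal rate $t^{-\gamma/2}$. For weights in an interval below the scale invariant weight $\gamma=1$ we also prove pointwise peeling estimates for all null components. The earlier peeling theorems, for small or large data, require $\gamma>1$.
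\end{abstract}
\maketitle

\section{Introduction}
This paper is about the long time behavior of solutions of the Maxwell Klein Gordon (MKG) equations on $\R^{3+1}$ when the data are neither small nor well localized. The unknowns are a real one form $A$ and a complex function $\phi$. With $F=dA$ and $D=\nabla+iA$, the equations read
\begin{equation}\label{MKG}
\nabla^\mu F_{\mu\nu}=\Im(\overline\phi D_\nu\phi)=:J_\nu,\qquad D^\mu D_\mu\phi=0.
\end{equation}
By the theorems of Eardley and Moncrief \cite{EM} and of Klainerman and Machedon \cite{KM}, smooth data of finite energy have a global smooth solution, unique up to gauge.

The known decay theorems can be ordered by the weight $r^\gamma$ which they place on the initial energy density, after the Coulomb tail has been accounted for. Small chargeless data were treated by Choquet-Bruhat and Christodoulou \cite{CC}. For small charged data, following a proposal of Shu \cite{Shu}, Lindblad and Sterbenz \cite{LS} proved peeling estimates for $\gamma>1$. Bieri, Miao and Shahshahani \cite{BMS} gave a simpler proof for data with weight at least $r^2$. The smallness assumption has since been removed. Yang \cite{Y1} proved energy decay for $\gamma>1$, and in \cite{Y2} pointwise decay for large electromagnetic fields. Yang and Yu \cite{YY} proved peeling for large data with $\gamma>6$. The result closest to ours is that of Wei, Yang and Yu \cite{WYY}, who extended the theorem of \cite{LS} to large data, again for $\gamma>1$.

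The condition $\gamma>1$ comes from scaling. The equations are invariant under $(A,\phi)\mapsto\lambda(A,\phi)(\lambda\,\cdot)$, and so is the energy with weight $r$. The corresponding pointwise rates are $|\phi|\sim r^{-1}$ and $|F|\sim r^{-2}$. When $\gamma>1$, the chargeless part of the data in $\{r\sim\lambda\}$ becomes small after rescaling as $\lambda\to\infty$. When $\gamma<1$, its size can grow like $\lambda^{(1-\gamma)/2}$, even if the data are small. The solution is then not a perturbation of a linear one at large scales. Our aim is to prove decay in the range $0\le\gamma\le1$, where we know of no earlier pointwise decay theorem.

\subsection{Statement of the result and outline of the strategy}
The data consist of a connection on $\R^3$ with magnetic field $H$, the electric field $E_i=F_{0i}$, and $(\phi_0,\phi_1)=(\phi,D_t\phi)$. We always assume that they are smooth and satisfy $\dv E=-\Im(\overline{\phi_0}\phi_1)$. Let $\jb{x}^2=1+|x|^2$, and for $j\geq0$ set
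\[
\epsilon_j^2=\int_{2^j\le\jb{x}<2^{j+1}}\Big(\frac{|\phi_0|^2}{\jb{x}^2}+\sum_{m\le1}\big(|D^{m+1}\phi_0|^2+|D^m\phi_1|^2\big)+\sum_{m\le2}\big(|\nabla^mE|^2+|\nabla^mH|^2\big)\Big)dx.
\]
We measure the size and the decay of the data by
\[
\EE=\sum_{j\ge0}\epsilon_j^2,\qquad \mu(\tau)=\sum_{j\ge0}\min\Big(\frac{2^j}{\tau},\frac{\tau}{2^j}\Big)\epsilon_j .
\]
If $\EE<\infty$ then $\mu(\tau)\to0$ as $\tau\to\infty$. If $\epsilon_j\lesssim2^{-\gamma j/2}$ with $0<\gamma<2$, then $\mu(\tau)\lesssim\tau^{-\gamma/2}$. Our main result is as follows; the weights $\tau_\pm=\jb{t\pm r}$ and the null components are those of Subsection \ref{coordinates}.

\begin{theorem}\label{main}
Let $(F,\phi)$ be the solution of \eqref{MKG} on $\{t\ge0\}$ with data as above.
\begin{enumerate}
\item[(i)] Suppose only that $\EE<\infty$. Then, with an absolute constant $C$,
\begin{equation}\label{phi decay}
|\phi|\le C(1+\EE^{1/2})\,\mu(\tp).
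\end{equation}
Moreover let $0<\theta<1/2$, $0<h\le1$, and let $\chi$ be a $C^1$ function supported in the unit ball of $\R^{3+1}$. At every point $p$ with $t\ge2$,
\begin{equation}\label{F average}
\Big|\int\chi(y)F_{\mu\nu}(p+hy)\,dy\Big|\le C(\theta,\EE)\,h^{-1}\|\chi\|_{C^1}\,\mu(\tp)^{1-\theta}.
\end{equation}
\item[(ii)] For every $\varepsilon\in(0,1/2)$ there are $\delta\in(0,1/2)$ and an integer $k$ with the following property. If for some $M<\infty$ and all $j\le k+1$
\begin{equation}\label{symbol}
\jb{x}^j|D^j\phi_0|+\jb{x}^{j+1}\big(|D^j\phi_1|+|\nabla^jE|+|\nabla^jH|\big)\le M\jb{x}^{-1+\delta},
\end{equation}
then, with constants depending only on $\varepsilon$ and $M$,
\begin{equation}\label{peeling}
\begin{aligned}
|\phi|&\lesssim\tp^{-1/2+\varepsilon}\tm^{-1/2},&\qquad |D_{\Lb}\phi|+|\ab|&\lesssim\tp^{-1/2+\varepsilon}\tm^{-3/2},\\
|\sD\phi|+|\rho|+|\sigma|&\lesssim\tp^{-1+\varepsilon}\tm^{-1},&|D_L\phi|+|\alpha|&\lesssim\tp^{-3/2+\varepsilon}\tm^{-1/2}.
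\end{aligned}
\end{equation}
\end{enumerate}
\end{theorem}

No Coulomb field is subtracted. Its contribution to $\epsilon_j$ is $O(2^{-j/2})$, so every charge is allowed when $\gamma\le1$. Hypothesis \eqref{symbol} corresponds to $\gamma=1-2\delta<1$. The factor $h^{-1}$ in \eqref{F average} is the one that a potential $A$ of size $\mu^{1-\theta}$ would give.

\begin{remark}\label{optimal}
The rates in \eqref{phi decay} are optimal. A real solution of the wave equation solves \eqref{MKG} with $A=0$. Take $\phi=r^{-1}(f(t+r)-f(t-r))$ and $f=\sum_{j\ge3}c_jf_0(\cdot-t_j)$, where $t_j=3\cdot2^{j-1}$, $f_0\in C_c^\infty(-1,1)$ and $f_0'(0)=1$. Then $\epsilon_j\lesssim|c_j|$ and $\phi(t_j,0)=2c_j$. Thus $t^{-\gamma/2}$ cannot be improved for any $\gamma\in(0,2)$, and $\EE<\infty$ alone implies no rate.
\end{remark}

Part (ii) is less complete than part (i). It covers only weights close to $\gamma=1$. Its rates are optimal up to $\varepsilon$ where $\tm\sim\tp$, but near the light cone they are weaker than those of linear fields. For data with $\gamma>1$ as in \cite{LS,BMS,YY,WYY}, those papers give better rates.

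The proof has no smallness to use. Instead, for each point $p$ we choose a static conformal metric, depending on $p$, in which the data in the past of $p$ have moderate energy. We then integrate the equations along the backward cone of $p$. This last device is due to Eardley and Moncrief \cite{EM}. It was put in covariant form in \cite{KR}, and used for decay in \cite{T} on the Einstein cylinder and in \cite{WYY} with weights.

For (i) we use an Einstein cylinder whose radius grows with $p$. The nonlinear part of $\phi(p)$ is bounded by the flux through the cone, with no Gr\"onwall argument, and optimizing the radius gives \eqref{phi decay}.

For (ii) we use $\R\times\Hy^3$. There the data have size $\tp^{O(\delta)}$ and $p$ is reached after a time $O(\log\tp)$. A bound which is exponential in the data or in the time would be useless. The main step is therefore Proposition \ref{polynomial}, which is polynomial in both. It rests on the observation that an $L^\infty$ bound for $\phi$ limits the focusing of the current, so that $\|F\|_{L^\infty}$ is bounded by a power \emph{less than one} of the second order energy norm.

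\subsection{Structure of the paper}
Section \ref{Notations} contains the notation, the conformal frames and two representation formulas. Part (i) of Theorem \ref{main} is proved in Section \ref{Finite energy}. Section \ref{Hyperbolic} contains the polynomial bound. We apply it outside the light cone in Section \ref{Outside} and inside the light cone in Section \ref{Inside}, which completes the proof of part (ii).

\section{Notation and preliminaries}\label{Notations}
\subsection{Coordinates and weights}\label{coordinates}
The Minkowski metric is $g=-dt^2+dx^2$. As in \cite{BMS} we set
\[
u=t-r,\quad\ub=t+r,\quad\tm=\jb{u},\quad\tp=\jb{\ub},\quad L=\partial_t+\partial_r,\quad\Lb=\partial_t-\partial_r.
\]
If $e_1,e_2$ is an orthonormal frame of the spheres, then $\alpha_A=F_{AL}$, $\ab_A=F_{A\Lb}$, $\rho=\frac12F_{L\Lb}$ and $\sigma=F_{12}$. The angular part of $D$ is $\sD$, and $d\omega$ is the area element of the unit sphere. Note that $\mu(\tau)\sim\mu(\tau')$ when $\tau\sim\tau'$.

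\subsection{Conformal frames}\label{frames}
For $\kappa=1,0,-1$ let $\Sigma_\kappa$ be $\Sp^3$, $\R^3$, $\Hy^3$, with metric $g_\kappa$. Suppose that $\Omega^2g=-dz^2+g_\kappa$ on some region. Then $(F,\phi)$ solves \eqref{MKG} there if and only if $F$ and $\tphi=\Omega^{-1}\phi$ solve
\begin{equation}\label{MKGk}
\nabla^\mu F_{\mu\nu}=\Im(\overline{\tphi}D_\nu\tphi),\qquad D^\mu D_\mu\tphi=\kappa\tphi
\end{equation}
on $\R\times\Sigma_\kappa$. Tensors on this manifold are measured with $dz^2+g_\kappa$. We write $\bD$ for the spatial covariant derivative, both for sections and for tensors. We use three frames of this kind; in the first and the third, $\varrho$ is the distance to the origin of $\Sigma_\kappa$.

\emph{The cylinder of radius $R\geq1$} ($\kappa=1$). Here $z\pm\varrho=2\arctan((t\pm r)/R)$, and
\begin{equation}\label{cylinder}
\Omega=\frac{2R}{\sqrt{(R^2+u^2)(R^2+\ub^2)}},\qquad\sin z=\Omega t,\qquad\partial_z=\frac{(R^2+\ub^2)L+(R^2+u^2)\Lb}{4R}.
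\end{equation}

\emph{The wedge $\{x^1-a>|t|\}$} ($\kappa=-1$). Here $x^1-a=Y\cosh z$, $t=Y\sinh z$ and $\Omega=1/Y$. The slices are upper half spaces with height $Y$, and $\partial_z$ is a Lorentz boost.

\emph{The cone $\{u>-3\}$} ($\kappa=-1$). Here $\ub+3=Ze^{\varrho}$, $u+3=Ze^{-\varrho}$, $z=\log(Z/3)$ and $\Omega=1/Z$.

In the last two frames $|d\log\Omega|=1$, and all covariant derivatives of $d\log\Omega$ are bounded. Hence bounds for the derivatives of $(\tphi,F)$ up to a given order are equivalent to bounds for $\Omega^{-1}D^j\phi$ and $\nabla^jF$ up to that order, formed with the Minkowski connection and measured with $dz^2+g_\kappa$.

In the rest of this section, and in Section \ref{Hyperbolic}, we work with \eqref{MKGk} and omit the tilde.

\subsection{Energies}
For a closed two form $G$ and a section $f$, let
\[
T(G,f)_{\mu\nu}=G_{\mu\lambda}G_\nu{}^\lambda-\tfrac14g_{\mu\nu}G_{\lambda\beta}G^{\lambda\beta}+\Re(\overline{D_\mu f}D_\nu f)-\tfrac12g_{\mu\nu}\overline{D^\lambda f}D_\lambda f,
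\]
formed with the spacetime metric in use. This tensor satisfies the dominant energy condition, and
\begin{equation}\label{div T}
\nabla^\mu T(G,f)_{\mu\nu}=\Re(\overline{D^\mu D_\mu f}\,D_\nu f)+F_{\mu\nu}\Im(\overline fD^\mu f)+G_\nu{}^\lambda\nabla^\mu G_{\mu\lambda}.
\end{equation}

Let $p=(z_0,y_0)$ with $z_0>0$, and $z_0<\pi$ if $\kappa=1$. In polar coordinates about $y_0$ we have $g_\kappa=ds^2+S(s)^2d\omega^2$, with $S=\sin s$, $s$ or $\sinh s$. The backward cone of $p$ is $\{z=z_0-s,\ 0\le s\le z_0\}$. We denote its sections by $\cS_s$ and its base by $\cS=\cS_{z_0}$. Integrals $\iint ds\,d\omega$ are taken over this cone. Put $\ell=\partial_z-\partial_s$ and $n=\partial_z+\partial_s$, so that $d/ds=-\ell$ along the cone. On the cone, $\sD$ and $e_A$ refer to the spheres $\cS_s$, and we write $\hat\alpha_A=F(\ell,e_A)$, $\hat\rho=F_{zs}$ and $\hat\sigma=F(e_1,e_2)$. The flux is
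\[
\Phi(p)=\iint\big(|D_\ell\phi|^2+|\sD\phi|^2+|\phi|^2+|\hat\alpha|^2+\hat\rho^2+\hat\sigma^2\big)S^2\,ds\,d\omega.
\]
If $\kappa=1$, the tensor $T(F,\phi)_{\mu\nu}-\frac12g_{\mu\nu}|\phi|^2$ is divergence free. The multiplier $\partial_z$ then gives
\begin{equation}\label{flux}
\Phi(p)\lesssim\int_{\{z=0,\ s\le z_0\}}|D\phi|^2+|\phi|^2+|F|^2.
\end{equation}

\subsection{Sobolev and trace estimates}
By Kato's inequality $|\nabla|f||\le|Df|$, the Sobolev inequalities hold for $D$ with constants independent of $A$. These constants are uniform over balls of radius at least one in $\Hy^3$. Let $\cS'$ be a geodesic sphere in $\Sigma_\kappa$ and $0<\eta\le1$. Integration along its normals, in the direction in which the area initially does not decrease, gives
\begin{equation}\label{trace}
\int_{\cS'}|f|^q\lesssim\int_{\mathrm{dist}(\cdot,\cS')<\eta}|f|^{q-1}\big(|\bD f|+\eta^{-1}|f|\big),\qquad q=2,3,4.
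\end{equation}
The constant is independent of the radius, and $\cS'$ may be replaced on both sides by a portion of it. In particular $\|f\|_{L^4(\cS')}\lesssim\|f\|_{H^1}$.

\subsection{Representation formulas}
The first lemma is a version of the cone estimate of \cite{EM}.

\begin{lemma}\label{scalar lemma}
Let $\Gamma=S(z_0)^{-1/2}$ if $\kappa=1$ and $z_0>\pi/2$, and $\Gamma=1$ otherwise. Then
\begin{align}
\iint|\phi|^2ds\,d\omega&\lesssim\Phi(p)+\|\phi\|_{L^4(\cS)}^2,\label{Hardy}\\
|\phi(p)|&\lesssim\int_{s=z_0}\big(S|D\phi|+|S'||\phi|\big)d\omega+\Gamma\big(\Phi(p)+\|\phi\|_{L^4(\cS)}^2\big).\label{scalar formula}
\end{align}
\end{lemma}

\begin{proof}
Let $s_0=\min(1,z_0)$. On each generator, Hardy's inequality gives
\[
\int_0^{s_0}|\phi|^2ds\le2s_0|\phi(s_0)|^2+4\int_0^{s_0}s^2|D_\ell\phi|^2ds.
\]
The integral of the boundary term over $\omega$ is $O(\|\phi\|^2_{L^4(\cS)})$ if $z_0\le1$. If $z_0>1$ it is $O(\Phi)$, by the Sobolev inequality on $[1/2,1]$. The interval $[1,z_0]$ needs an argument only if $\kappa=1$, and there we use the same inequality with the weight $(\pi-s)^2\lesssim S^2$ and the boundary term at $s=1$. This proves \eqref{Hardy}.

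Since $S''=-\kappa S$, the scalar equation is
\[
D_\ell D_n(S\phi)=i\hat\rho S\phi+S^{-1}\Delta_A\phi,
\]
where $\Delta_A$ is the covariant Laplacian on the unit sphere. Trivialize the bundle over the cone by parallel transport from $p$. Then $D_\ell=-d/ds$. The angular part $\mathsf a$ of the connection vanishes at $s=0$, and $\frac{d}{ds}\mathsf a_B=-F(\ell,\partial_B)$. Its norm on the unit sphere therefore satisfies $|\mathsf a|(s)\le\int_0^sS|\hat\alpha|$. Also $\int\Delta_A\phi\,d\omega=i\int\mathsf a^BD_B\phi\,d\omega$. We integrate over the cone and use $D_n(S\phi)\to\phi(p)$ at the vertex to get
\[
4\pi|\phi(p)|\le\int_{s=z_0}|D_n(S\phi)|\,d\omega+\iint\big(S|\hat\rho||\phi|+|\mathsf a||\sD\phi|\big)ds\,d\omega.
\]
The term with $\hat\rho$ is bounded using \eqref{Hardy}. For the last term it suffices to show that
\[
\|\mathsf a/S\|_{L^2(ds)}\lesssim\Gamma\|S\hat\alpha\|_{L^2(ds)}.
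\]
Where $S\gtrsim s$ this is Hardy's inequality. If $\kappa=1$ and $s>\pi/2$, we use $|\mathsf a|\lesssim\|S\hat\alpha\|_{L^2(ds)}$ and $\int_{\pi/2}^{z_0}S^{-2}ds\le\Gamma^2$.
\end{proof}

For $\kappa=0$ the next lemma is the classical formula for the retarded field \cite{PP}. Its useful feature is that only the angular components of $J$ are differentiated.

\begin{lemma}\label{Maxwell lemma}
For each component of $F(p)$ in an orthonormal frame containing $\partial_z$, there is a vector field $\xi$ on $\Sp^2$, independent of the solution and with $\|\xi\|_{C^1}\lesssim1$, such that this component equals
\begin{equation}\label{Maxwell formula}
\iint\xi^B\partial_zJ_B\,ds\,d\omega+O\Big(\iint(1+|S'|)|J|\,ds\,d\omega+\int_{s=z_0}\big(S|\nabla F|+(1+|S'|)|F|\big)d\omega\Big).
\end{equation}
Here $B$ is a coordinate index on the unit sphere, so that $|\xi^BJ_B|\lesssim S|\phi||\sD\phi|$.
\end{lemma}

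\begin{proof}
Fix a unit vector $e$ and write $[f]=\int(\omega\cdot e)f\,d\omega$. Let $\dv$ and $\curl$ act on angular components on the unit sphere. Put $c=S'/S$, so that $c'=-S^{-2}$. Define the following functions of $(z,s)$:
\[
X=[S^2\hat\rho],\quad P=[\dv F_{z\cdot}],\quad Q=[\dv F_{s\cdot}],\quad j=[\dv J],\quad j_z=[S^2J_z],\quad j_s=[S^2J_s].
\]
Since $\Delta_{\Sp^2}(\omega\cdot e)=-2\omega\cdot e$, Maxwell's equations and $dF=0$ give
\[
\partial_sX+P=-j_z,\quad\partial_zX+Q=-j_s,\quad\partial_sQ-\partial_zP=j,\quad\partial_zQ-\partial_sP=2S^{-2}X,
\]
and hence $\partial_zj_z-\partial_sj_s=j$. For $U=cX-P$ we obtain
\[
\partial_zU=-cQ-cj_s-\partial_sQ+j,\qquad\partial_sU=S^{-2}X-cP-cj_z-\partial_zQ,
\]
and then $(\partial_s^2-\partial_z^2)U=c(\partial_zj_s-\partial_sj_z)-\partial_zj$. This can be written as
\begin{equation}\label{electric}
\ell\big(nU+c(j_z+j_s)\big)=\partial_zj+cj+S^{-2}(j_z+j_s).
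\end{equation}
The quantity differentiated on the left equals $-c(P+Q)-S^{-2}X-nP$. At $s=z_0$ it is bounded by the last integral in \eqref{Maxwell formula}. Near the vertex $X=\frac{4\pi}3s^2E\cdot e+O(s^3)$ and $U=4\pi sE\cdot e+O(s^2)$, with $E$ evaluated at $(z,y_0)$, so this quantity tends to $4\pi E(p)\cdot e$. Since $j=-\int\nabla^B(\omega\cdot e)J_B\,d\omega$, integrating \eqref{electric} proves the lemma for the electric components.

For the magnetic components let $X'=[S^2\hat\sigma]$ and $j'=[\curl J]$. Then $\partial_zX'=[\curl F_{z\cdot}]$, $\partial_sX'=[\curl F_{s\cdot}]$ and $(\partial_s^2-\partial_z^2-2S^{-2})X'=j'$. It follows that $U'=(\partial_s+c)X'$ satisfies $(\partial_s^2-\partial_z^2)U'=(\partial_s+c)j'$, that is,
\[
-\ell(nU'-j')=\partial_zj'+cj'.
\]
At the vertex $nU'-j'$ tends to $4\pi H(p)\cdot e$. At the base we use $nU'=n\partial_sX'+c\,nX'-S^{-2}X'$ and $|J|\lesssim|\nabla F|$, and conclude in the same way.
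\end{proof}

\section{Estimates for finite energy data}\label{Finite energy}
In this section we prove Theorem \ref{main} (i). Fix $p=(t,x)$ with $t>0$, and write $\tau=\tp(p)$, $\mu=\mu(\tau)$ and $\EE_p=\sum_{2^j\le4\tau}\epsilon_j^2$. If $\EE_p=0$ the fields vanish on the backward cone of $p$, so we assume $\EE_p>0$. We have
\begin{equation}\label{Ep}
\EE_p^{1/2}\le\sum_{2^j\le4\tau}2^j\epsilon_j\le16\tau\mu.
\end{equation}
We use the cylinder \eqref{cylinder} with radius
\[
R=16\tau\mu\,\EE_p^{-1/2}\ge1.
\]

\subsection{The data}
On $\{t=0\}$ we have $\Omega^{-1}=(R^2+|y|^2)/(2R)$, $\partial_t\Omega=0$ and $\Omega+\Omega^{-1}|\nabla\log\Omega|^2\le4/R$. The cylinder energy of the data in $\{|y|\le2\tau\}$ is therefore bounded by a constant times
\[
\int_{|y|\le2\tau}\Big(R+\frac{\jb y^2}{R}\Big)\Big(|D\phi|^2+|F|^2+\frac{|\phi|^2}{\jb y^2}\Big)dy\lesssim R\EE_p+\frac{\tau^2\mu^2}{R}\lesssim R\EE_p.
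\]
The same integral bounds the squared $H^1(\Sp^3)$ norm of $\tphi$, after we cut it off between $|y|=\tau$ and $|y|=2\tau$. The base $\cS=\{|y-x|=t\}$ lies in $\{|y|\le\tau\}$. So \eqref{flux} and \eqref{trace} give, on the cylinder,
\begin{equation}\label{cylinder energy}
\Phi(p)+\|\tphi\|^2_{L^4(\cS)}\lesssim R\EE_p=16\tau\mu\,\EE_p^{1/2}.
\end{equation}

Next let $d\cS$ be the Euclidean area element, and let $f$ be one of $D\phi_0$, $\phi_1$, $\phi_0/\jb y$, $(E,H)$ and $\nabla(E,H)$. We claim that
\begin{equation}\label{sphere}
\frac1t\int_\cS|f|\,d\cS\lesssim\mu.
\end{equation}
The part of $\cS$ in the $j$-th dyadic shell has area $O(\min(2^j,t)^2)$. By \eqref{trace}, the $L^2$ norm of $f$ on it is $O(\sum_{|i-j|\le1}\epsilon_i)$. Only shells with $2^j\le\tau$ occur, which proves the claim if $t\ge\tau/8$. If $t<\tau/8$, then
\begin{equation}\label{far}
\tm(p)\sim\tau\quad\text{and}\quad\jb y\sim\tau\ \text{ on }\cS,
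\end{equation}
because $|u|$ and $|y|$ differ from $\ub$ by at most $2t$. Only shells with $2^j\sim\tau$ occur in this case, and the claim follows again.

\subsection{The scalar field}
We apply \eqref{scalar formula} to $\tphi$ and multiply by $\Omega_p=\Omega(p)$. By \eqref{cylinder}, $\Omega_p\le2/\tau$ and $S(z_0)=\Omega_pt$. Thus
\begin{equation}\label{weight}
\Omega_pS(z_0)^{-1/2}=(\Omega_p/t)^{1/2}\lesssim\tau^{-1}\quad\text{if }t\ge\tau/8.
\end{equation}
If $z_0>\pi/2$ then $u\ub>R^2\ge1$, which implies $t\ge\tau/8$. So $\Omega_p\Gamma\lesssim\tau^{-1}$ in all cases. By \eqref{cylinder energy} the last term of \eqref{scalar formula} contributes $O(\EE^{1/2}\mu)$.

Let $d\widetilde\omega$ be the solid angle at $p$ in the cylinder frame. On $\cS$ we have $S^2d\widetilde\omega=\Omega^2d\cS$, so $\Omega_pS\,d\widetilde\omega=t^{-1}\Omega^2d\cS$. Since $|\nabla\log\Omega|\le2/\jb y$, the cylinder norm of $D\tphi$ is $O(\Omega^{-2}(|D\phi|+|\phi|/\jb y))$. By \eqref{sphere}, the term $S|D\tphi|$ contributes $O(\mu)$.

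It remains to bound $\Omega_p\int|\tphi|\,d\widetilde\omega$. If $t\ge\tau/8$, then by H\"older's inequality, \eqref{weight}, \eqref{cylinder energy} and \eqref{Ep},
\[
\Omega_p\int|\tphi|\,d\widetilde\omega\lesssim\Omega_pS(z_0)^{-1/2}\|\tphi\|_{L^4(\cS)}\lesssim\tau^{-1}\big(\tau\mu\EE_p^{1/2}\big)^{1/2}\lesssim\mu.
\]
If $t<\tau/8$, then $\Omega\sim\Omega_p$ on $\cS$ by \eqref{far}, and the term is $O(\sup_{\jb y\sim\tau}|\phi_0|)$. On this region the $L^6$ norms of $\phi_0$ and $D\phi_0$ are $O(\mu)$, and hence so is the supremum. This proves \eqref{phi decay}.

\subsection{The electromagnetic field}
We first show that, in Minkowski polar coordinates on the backward cone of $p$,
\begin{equation}\label{improved Hardy}
\iint|\phi|^2ds\,d\omega\lesssim_\theta\EE^\theta\mu^{2-2\theta}.
\end{equation}
At $p$ write $\partial_z=\frac12(aL+b\Lb)$. By \eqref{cylinder}, $ab=\Omega_p^{-2}$, $a\ge\tau^2/(2R)$ and $b\ge R/2$. Let $\nu(\omega)=-g(\partial_z,\partial_t-\partial_s)$. This is constant along each generator, because $\partial_z$ is conformal Killing. If $\vartheta$ is the angle between $\omega$ and $\partial_r$ at $p$, then $2\nu=a(1+\cos\vartheta)+b(1-\cos\vartheta)$. The cylinder polar coordinates $(\widetilde s,\widetilde\omega)$ on the cone satisfy
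\[
d\widetilde s=\Omega^2\nu\,ds,\qquad d\widetilde\omega=(\Omega_p\nu)^{-2}d\omega.
\]
The second identity is the aberration formula, with Doppler factor $\Omega_p\nu$. Therefore $|\phi|^2ds\,d\omega=\Omega_p^2\nu|\tphi|^2d\widetilde s\,d\widetilde\omega$. With $q=1/(1-\theta)\in(1,2)$,
\[
\int(\Omega_p^2\nu)^qd\widetilde\omega=(ab)^{1-q}\int\nu^{q-2}d\omega\lesssim_qa^{-1}b^{1-q}\lesssim R^{-q}(R/\tau)^2.
\]
By H\"older's inequality, the embedding $H^1(\Sp^2)\subset L^{2/\theta}(\Sp^2)$, \eqref{Hardy} and \eqref{cylinder energy}, the left side of \eqref{improved Hardy} is $O(\EE_p(R/\tau)^{2-2\theta})$. This is \eqref{improved Hardy}.

Now let $t\ge2$, and allow constants to depend on $\theta$ and $\EE$. Apply Lemma \ref{Maxwell lemma} with $\kappa=0$ at the points $p'=(t',x')$ with $|p'-p|\le h$. Let $I(p')=\iint\xi^BJ_B\,ds\,d\omega$. The main term of \eqref{Maxwell formula} is $\partial_tI$, up to an error $O(\frac1{t'}\int_\cS|J|\,d\cS)$. On $\{t=0\}$ we have $|\partial_tF|\lesssim|\nabla(E,H)|+|J|$ and $|J|\lesssim|D\phi|$. Since $t'\ge1$, all integrals over $\cS$ are $O(\mu)$ by \eqref{sphere}. Using \eqref{improved Hardy} and the Minkowski energy flux, we find
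\[
F_{\mu\nu}(p')=\partial_tI(p')+O\Big(\mu+\mu^{1-\theta}\Big(\iint|D\phi|^2ds\,d\omega\Big)^{1/2}\Big),\qquad|I(p')|\lesssim\mu^{1-\theta}.
\]
The remaining integral equals $\int|D\phi|^2(t'-|x'-y|,y)\,|x'-y|^{-2}dy$. To average it over $p'$, change variables from $t'$ to $t''=t'-|x'-y|$. If $|t-t''|\ge2h$ then $|x'-y|\ge|t-t''|/2$, and in any case the average of $|x'-y|^{-2}$ over $x'$ is $O(h^{-2})$. The average is therefore at most
\[
\frac Ch\int_0^\infty\frac{\|D\phi(t'')\|_{L^2}^2}{(h+|t-t''|)^2}\,dt''\lesssim h^{-2}.
\]
We multiply by $\chi$, integrate, and move $\partial_t$ onto $\chi$. This gives \eqref{F average} and completes the proof of part (i).\qed

\section{Polynomial bounds on $\R\times\Hy^3$}\label{Hyperbolic}
\begin{proposition}\label{polynomial}
For every $k\ge2$ there is a constant $C_k$ with the following property. Let $(F,\phi)$ be a smooth solution of \eqref{MKGk} on $[0,\infty)\times\Hy^3$. Let $p=(T,y_0)$, and let $B\subset\{z=0\}$ be the ball of radius $T+3$ about $y_0$. If
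\[
2+T+\sum_{j\le k+1}\|\bD^j\phi\|_{L^2(B)}+\sum_{j\le k}\big(\|\bD^jD_z\phi\|_{L^2(B)}+\|\bD^jF\|_{L^2(B)}\big)\le\Lambda,
\]
then
\[
\sum_{j\le k-1}|D^j\phi|(p)+\sum_{j\le k-2}|\nabla^jF|(p)\le\Lambda^{C_k}.
\]
\end{proposition}

\begin{proof}
For $1\le b\le3$ let
\[
\KK_b=\{0\le z\le T,\ z+\mathrm{dist}(y,y_0)\le T+b\}.
\]
Its slices are balls of radius at least one. We assign order $j$ to $D^j\phi$ and order $j+1$ to $\nabla^jF$, where the derivatives are spacetime derivatives. Let $N_m(b)$ be one plus the supremum, over the slices of $\KK_b$, of the $L^2$ norms of all such quantities of order at most $m+1$. We prove by induction on $m\le k$ that
\begin{equation}\label{induction}
N_m(b)\le\Lambda^{C(m,b)}\qquad\text{for all }b<2.
\end{equation}
The proposition follows from the case $m=k$, $b=1$ by Sobolev's inequality. The equations express $z$ derivatives at $z=0$ as polynomials in spatial derivatives of the data. So all quantities of order at most $k+1$ are bounded by $\Lambda^C$ in $L^2(B)$.

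\subsection*{Step 1: The energy and $\sup|\phi|$}
Identify $\R\times\Hy^3$ with a wedge as in Subsection \ref{frames}. Then $(F,\phi/Y)$ solves \eqref{MKG}, and $\partial_z$ is a timelike Killing field of Minkowski space. Its conserved energy bounds $F$ and $D\phi-\phi\,d\log Y$ in $L^2$ on the slices of $\KK_3$ by $C\Lambda$. It also bounds the components of these tensors which appear in $\Phi$, on every backward cone in $\KK_3$. Since $\partial_zY=0$, this controls $D_z\phi$. Integrating $\partial_z|\phi|^2$ then bounds $\phi$ in $L^2$ on slices and on cones by $\Lambda^C$. As $|d\log Y|=1$, we obtain the first two of the bounds
\begin{equation}\label{step1}
N_0(3)\le\Lambda^C,\qquad\sup_{\KK_3}\Phi\le\Lambda^C,\qquad\sup_{\KK_2}|\phi|\le\Lambda^C.
\end{equation}
For the third we use \eqref{scalar formula}. On a base sphere in $\KK_2$,
\begin{equation}\label{base}
S\int|f|\,d\omega\lesssim\|f\|_{L^2(\cS)},\qquad(1+S')\int|f|\,d\omega\lesssim\sup_\cS|f|+\|f\|_{L^2(\cS)}.
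\end{equation}
So the base integrals in \eqref{scalar formula} and in \eqref{Maxwell formula} are at most $\Lambda^C$, by \eqref{trace} and Sobolev's inequality. This proves \eqref{step1}.

From now on let $1\le m\le k$ and assume \eqref{induction} for $m-1$. Fix $b_*<2$, let $1\le b'<b\le b_*$, and put $b''=(b+b')/2$ and $N=N_m(b)$. The letter $K$ denotes any quantity of the form $\Lambda^C(b-b')^{-C}$ with $C=C(m,b_*)$.

\subsection*{Step 2: A sublinear bound for $F$}
We show that
\begin{equation}\label{sublinear}
\sup_{\KK_{b''}}|F|\le KN^{15/16}.
\end{equation}
Let $\psi=D_z\phi$. Commuting $D_z$ with $D_\mu$ gives
\begin{equation}\label{dJ}
\partial_zJ_\mu=\partial_\mu J_z+2\,\Im(\overline\psi D_\mu\phi)+F_{z\mu}|\phi|^2.
\end{equation}
Insert this in \eqref{Maxwell formula}, for a vertex in $\KK_{b''}$, and integrate the gradient by parts on each sphere. By \eqref{step1} and \eqref{base}, the value of $|F|$ at the vertex is at most
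\begin{equation}\label{F bound}
K+K\int\Big(1+\frac1s\Big)\|D\phi\|_{L^2(\cS_s)}ds+K\int\|F\|_{L^2(\cS_s)}ds+C\int\frac1s\|\psi\|_{L^2(\cS_s)}\|\sD\phi\|_{L^2(\cS_s)}ds.
\end{equation}
By \eqref{trace} with $q=2$ and $q=4$, on the slice containing $\cS_s$,
\begin{equation}\label{traces}
\|D\phi\|_{L^2(\cS_s)}+\|F\|_{L^2(\cS_s)}\le KN^{1/2},\qquad\|D\phi\|_{L^2(\cS_s)}\le Ks^{1/2}N\quad(s\le1).
\end{equation}
For $s\le1$ the geometric mean of these bounds is $Ks^{1/4}N^{3/4}$. So the first two integrals in \eqref{F bound} contribute at most $KN^{3/4}$.

For the last integral we use the bound on $\sup|\phi|$ once more. Let $\zeta$ be a cutoff on a slice of $\KK_b$ which equals one within distance $(b-b')/4$ of $\KK_{b''}$. An integration by parts gives
\[
\int\zeta^4|\bD\phi|^4\lesssim\sup|\phi|\int\zeta^2|\bD\phi|^2\big(|\bD^2\phi|+|\nabla\zeta||\bD\phi|\big).
\]
Hence $\|\zeta\bD\phi\|_{L^4}^2\le KN$. By \eqref{trace} with $q=3$ we get $\|\bD\phi\|^3_{L^3(\cS_s)}\le KN^2$, and therefore
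\[
\|\sD\phi\|_{L^2(\cS_s)}\le Ks^{1/3}N^{2/3}\qquad(s\le1).
\]
For $s\le s_1$ we use this and the second bound in \eqref{traces}. For $s\ge s_1$ we use the first bound in \eqref{traces} for $\psi$, and the flux bound $\int\|\sD\phi\|^2_{L^2(\cS_s)}ds\le K$. The last integral in \eqref{F bound} is thus at most
\[
Ks_1^{5/6}N^{5/3}+Ks_1^{-1/2}N^{1/2}.
\]
Taking $s_1=N^{-7/8}$ proves \eqref{sublinear}.

\subsection*{Step 3: Products}
Consider a product of at least two factors of the form $D^j\phi$ or $\nabla^jF$, or their conjugates. We call it \emph{admissible} if each factor has order at most $m$, and the total order is at most $m+1$ for two factors and at most $m$ for more. We claim that on the slices of $\KK_{b''}$
\begin{equation}\label{products}
\|\text{admissible product}\|_{L^2}\le KN^{15/16},
\end{equation}
with the single exception of $D\phi\cdot D\phi$ when $m=1$.

For $m=1$ this follows from \eqref{step1} and \eqref{sublinear}. Let $m\ge2$, and list the factors by decreasing order. The first is bounded in $L^2$ by $K$ and in $H^1$ by $KN$, hence in $L^3$ by $KN^{1/2}$. The second has order at most $\lfloor(m+1)/2\rfloor\le m-1$, so it is bounded in $L^6$ by $K$. Any further factor has order at most $\lfloor m/3\rfloor\le m-2$, so it is bounded in $L^\infty$ by $K$. This proves the claim.

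\subsection*{Step 4: Time derivatives}
Let $f=D_z^m\phi$, $G=\partial_z^mF$ and $w=\partial_z^{m-1}J_z$. By the induction hypothesis, \eqref{step1} and Sobolev's inequality, $\|f\|_{L^2}+\|w\|_{L^2}\le K$. From the identity
\[
[D^\mu D_\mu,D_z]=2iF_{\mu z}D^\mu+iJ_z
\]
and from \eqref{dJ} we obtain
\[
D^\mu D_\mu f=-f+\Pi,\qquad\nabla^\mu G_{\mu\nu}=\partial_\nu w+\Pi_\nu,
\]
where $\Pi$ and $\Pi_\nu$ are sums of admissible products. The exceptional product occurs only in $\Pi_\nu$, as $2\,\Im(\overline\psi D_\nu\phi)$.

Let $\zeta$ be a nonincreasing function of $z+\mathrm{dist}(y,y_0)$ which is supported in $\KK_{b''}$ and equals one on $\KK_{(b'+b'')/2}$. We use the multiplier $\zeta^2\partial_z$ for $T(G,f)$. The term in which $\zeta$ is differentiated has a favorable sign, by the dominant energy condition. In \eqref{div T}, the terms containing $f$ and the nonexceptional part of $\Pi_\nu$ contribute at most $KN^{31/16}$, by \eqref{sublinear} and \eqref{products}. Two terms remain.

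The first is $\iint\zeta^2G_{zi}\nabla^iw$, integrated over spacetime. We integrate by parts in space. We have $\nabla^iG_{iz}=\partial_z^mJ_z$, which is $\Im(\overline\phi D_z^{m+1}\phi)$ plus nonexceptional admissible products, and so has $L^2$ norm at most $KN$. This term is therefore at most $KN$.

The second is $2\iint\zeta^2\partial_zF_{z\mu}\Im(\overline\psi D^\mu\phi)$, which occurs when $m=1$. We integrate by parts in $z$. The boundary terms are at most $K\sup|F|$, and the bulk terms are at most $KN\sup|F|$. By \eqref{sublinear}, both are at most $KN^{31/16}$.

We conclude that on the slices of $\KK_{(b'+b'')/2}$
\begin{equation}\label{time derivatives}
\|Df\|_{L^2}+\|G\|_{L^2}\le KN^{31/32}.
\end{equation}

\subsection*{Step 5: Spatial derivatives and conclusion}
Let $\Psi$ be any of $D_z\phi$, $\bD\phi$, $E$ and $H$. Changing the order of the derivatives in a quantity of order $m+1$ produces lower order terms and admissible products containing $F$. By \eqref{products}, these have $L^2$ norm at most $KN^{15/16}$. It therefore suffices to bound $\bD^iD_z^{m-i}\Psi$ by $KN^{31/32}$ for $0\le i\le m$. We argue by induction on $i$, shrinking the domain by $(b-b')/(4m)$ each time.

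The case $i=0$ is \eqref{time derivatives}. For $\Psi=D_z\phi$, reordering reduces the case $i$ to the case $i-1$ for $\bD\phi$. In the other cases $\Psi$ is a spatial one form, and we regard $W=\bD^{i-1}D_z^{m-i}\Psi$ as a one form with values in a tensor bundle. For a cutoff $\zeta$, the Weitzenb\"ock formula gives
\[
\|\bD(\zeta W)\|_{L^2}^2\lesssim\|\dv(\zeta W)\|_{L^2}^2+\|\curl(\zeta W)\|_{L^2}^2+(1+\sup|F|)\|\zeta W\|_{L^2}^2.
\]
Here $\|W\|_{L^2}\le K$. Up to signs, the equations state that
\begin{gather*}
\dv\bD\phi=D_z^2\phi-\phi,\qquad\curl\bD\phi=iH\phi,\qquad\dv E=J_z,\qquad\dv H=0,\\
\curl E=\partial_zH,\qquad\curl H=\partial_zE+J.
\end{gather*}
So $\dv W$ and $\curl W$ consist of terms covered by the case $i-1$, lower order terms, and nonexceptional admissible products. This completes the induction on $i$, and shows that
\[
N_m(b')\le\Lambda^C(b-b')^{-C}N_m(b)^{31/32},\qquad1\le b'<b\le b_*.
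\]
We iterate this along the radii $b_*-2^{-i}(b_*-b')$. Since the solution is smooth, $N_m(b_*)$ is finite, and its exponent $(31/32)^i$ tends to zero. We obtain $N_m(b')\le\Lambda^{C}(b_*-b')^{-C}$ with a larger $C$. This proves \eqref{induction}.
\end{proof}

\section{Estimates in $\{u\le0\}$}\label{Outside}
We now assume \eqref{symbol}, with $k\ge5$ and $\delta\in(0,1/2)$ to be chosen at the end of the next section. Implicit constants may depend on $k$, $\delta$ and $M$. At a point $p$, let $|\cdot|_p$ be the norm on tensors for which
\[
\tp L,\qquad\tm\Lb,\qquad(\tp\tm)^{1/2}e_1,\qquad(\tp\tm)^{1/2}e_2
\]
is an orthonormal frame.

\begin{lemma}\label{exterior}
At every point $p$ with $t\ge0$ and $u\le0$, the Minkowski derivatives of the solution satisfy
\[
(\tp\tm)^{1/2}\sum_{j\le k-1}|D^j\phi|_p+\sum_{j\le k-2}|\nabla^jF|_p\lesssim\tp^{2\delta C_k}.
\]
\end{lemma}

\begin{proof}
After a rotation, $p=(t,r,0,0)$. We use the wedge with $a=|u|/2-1$. Write $T=z(p)$, $Y_p=Y(p)$ and $\tau=\tp(p)$. Then
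\[
Y_pe^{-T}=r-a-t=1+|u|/2\sim\tm,\qquad Y_pe^{T}=r-a+t\sim\tau.
\]
Thus $Y_p^2\sim\tp\tm$ and $T\lesssim\log(2\tau)$. At $p$ we have $\partial_z+Y\partial_Y=Y_pe^TL$ and $\partial_z-Y\partial_Y=Y_pe^{-T}\Lb$, and the vectors $Y_pe_A$ have unit length. So the norm of $\R\times\Hy^3$ at $p$ is equivalent to $|\cdot|_p$.

On the ball $B$ of Proposition \ref{polynomial} we have $1\lesssim Y\lesssim\tau$ and $|(x^2,x^3)|\lesssim\tau$. Also $Y=x^1-a\le1+|x|$. Each hyperbolic derivative costs a factor $Y$ relative to a Euclidean one. On $\{z=0\}$ we have $\tphi=Y\phi_0$ and $D_z\tphi=Y^2\phi_1$, and the orthonormal components of $F$ are $Y^2(E,H)$. By \eqref{symbol}, all the quantities in the hypothesis of the proposition are pointwise $O(Y\jb x^{-1+\delta})$. The volume element is $Y^{-3}dx$, and
\[
\int_BY^{-1}\jb x^{-2+2\delta}dx\lesssim\tau^{2\delta}\log(2\tau).
\]
The proposition therefore applies with $\Lambda=C\tau^{2\delta}$. We return to Minkowski derivatives as explained in Subsection \ref{frames}.
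\end{proof}

The terms $\phi$, $D\phi$ and $F$ of the lemma give \eqref{peeling} in $\{u\le0\}$, provided that $2\delta C_k\le\varepsilon$. We assume this from now on.

\section{Inside the light cone}\label{Inside}
\begin{proof}[Proof of Theorem \ref{main} (ii) in $\{u\ge0\}$]
We use the third frame of Subsection \ref{frames}. Its initial slice is the hyperboloid
\[
\HH=\{(u+3)(\ub+3)=9\}\subset\{t\ge0,\ -3<u\le0\},
\]
and its future contains $\{u\ge0\}$. Fix $p=(T,y_0)$ with $u\ge0$, and let $\tau=\tp(p)$. Then $T\lesssim\log(2\tau)$. The ball of radius $T+4$ about $y_0$ is contained in
\[
\HH_p=\HH\cap\{\ub\le\ub_*\},\qquad\ub_*=e^4(\ub(p)+3)\sim\tau.
\]
The hyperbolic volume element is $\frac19(\ub+3)^{-1}r^2d\ub\,d\omega$, so $\HH_p$ has volume $O(\tau^2)$. Let $\Psi=(\tphi,D_z\tphi,F)$. Integrating the pointwise bounds of Lemma \ref{exterior} over $\HH_p$ loses a fixed power of $\tau$. We recover most of it by interpolating with an energy estimate.

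\subsection*{Step 1: High derivatives}
On $\HH$ we have $\tm\sim1$. The frame $(\ub+3)L$, $(u+3)\Lb$, $3e_A$ is orthonormal in $\R\times\Hy^3$ up to constants, and its vectors have bounded length in the norms of Section \ref{Outside}. Since $2\delta C_k\le1$, Lemma \ref{exterior} gives $|\bD^j\Psi|\lesssim\tau$ on $\HH_p$ for $j\le k-2$. Hence
\begin{equation}\label{high}
\sum_{j\le k-2}\|\bD^j\Psi\|_{L^2(\HH_p)}\lesssim\tau^2.
\end{equation}

\subsection*{Step 2: No derivatives}
We show that
\begin{equation}\label{low}
\|\Psi\|_{L^2(\HH_p)}\lesssim\tau^{2\delta}.
\end{equation}
The part where $r\le1$ is covered by Lemma \ref{exterior}. On $\HH$ we have $\tphi=3\phi$ and
\[
D_z\tphi=\tfrac32(\ub+3)D_L\phi+\tfrac32(u+3)D_{\Lb}\phi+3\phi.
\]
We also have $rD_L\phi=D_L(r\phi)-\phi$. The rest of $\|\Psi\|^2_{L^2}$ is thus bounded by a constant times
\begin{equation}\label{low terms}
\int_{\HH_p}\Big(r\big(|D_L(r\phi)|^2+r^2|\alpha|^2\big)+\frac{r^2}{\tp}(\rho^2+\sigma^2)+\frac{r^2}{\tp^3}\big(|D_{\Lb}\phi|^2+|\ab|^2\big)+\frac{|r\phi|^2}{\tp}\Big)d\ub\,d\omega.
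\end{equation}
Since $\delta<1/2$, we have $\EE\lesssim1$. Along $\HH$, $|du|\sim\tp^{-2}d\ub$. Conservation of energy gives
\begin{equation}\label{T flux}
\int_{\HH}\Big(\rho^2+\sigma^2+\tp^{-2}\big(|D_{\Lb}\phi|^2+|\ab|^2\big)\Big)r^2d\ub\,d\omega\lesssim1,
\end{equation}
which bounds the two middle terms of \eqref{low terms}.

For the first term we use the multiplier $rL$ of Dafermos and Rodnianski \cite{DR}, which was applied to \eqref{MKG} in \cite{Y1}. Let
\[
\mathcal P=\int\big(|D_L(r\phi)|^2+r^2|\alpha|^2\big)d\omega,\qquad\mathcal Q=\int\big(|\sD(r\phi)|^2+r^2\rho^2+r^2\sigma^2\big)d\omega.
\]
These are the integrals of the $LL$ and $L\Lb$ components of $T(F,r\phi)$ for the metric $r^{-2}g$. That metric has zero scalar curvature, so the tensor is divergence free. Its $L$ component gives $\Lb\mathcal P+r^{-2}L(r^2\mathcal Q)=0$, that is,
\[
\Lb(r\mathcal P)+L(r\mathcal Q)=-\mathcal P-\mathcal Q\le0.
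\]
We integrate in $(u,\ub)$ over the region bounded by $\{t=0\}$, $\HH$ and $\{\ub=\ub_*\}$. By \eqref{symbol},
\begin{equation}\label{rL flux}
\int_{\HH_p}r\mathcal P\,d\ub\lesssim\int_0^{\ub_*}r(\mathcal P+\mathcal Q)\big|_{t=0}\,dr\lesssim\tau^{2\delta}.
\end{equation}

For the last term of \eqref{low terms}, note that along $\HH$, at fixed $\omega$,
\[
\Big|\frac{d}{d\ub}|r\phi|\Big|\lesssim|D_L(r\phi)|+\tp^{-2}\big(r|D_{\Lb}\phi|+|\phi|\big).
\]
The function $\phi$ is bounded by part (i). We integrate from $r=1$, and use the Cauchy--Schwarz inequality with \eqref{T flux} and \eqref{rL flux}. This gives $\int|r\phi|^2d\omega\lesssim\tau^{2\delta}\log(2\tau)$ on each sphere of $\HH_p$. So \eqref{low terms} is $O(\tau^{2\delta}\log^2(2\tau))$, which implies \eqref{low}.

\subsection*{Step 3: Interpolation}
For compactly supported $f$, an integration by parts gives $\|\bD^jf\|_{L^2}^2\lesssim\|\bD^{j-1}f\|_{L^2}\|\bD^{j+1}f\|_{L^2}$, and hence
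\[
\|\bD^jf\|_{L^2}\lesssim\|f\|_{L^2}^{1-j/(k-2)}\|\bD^{k-2}f\|_{L^2}^{j/(k-2)}.
\]
We apply this to $\Psi$, cut off between the radii $T+3$ and $T+4$. By \eqref{high} and \eqref{low},
\[
\sum_{j\le3}\|\bD^j\Psi\|_{L^2(B)}\lesssim\tau^{2\delta+6/(k-2)}.
\]
Proposition \ref{polynomial}, used now with two derivatives in place of $k$, gives
\[
|\tphi|+|D\tphi|+|F|\lesssim\tau^{C_2(2\delta+6/(k-2))}\qquad\text{at }p.
\]
At $p$ we have $Z\sim(\tp\tm)^{1/2}$. The frame $(\ub+3)L$, $(u+3)\Lb$, $Ze_A$ shows that the norm used here is equivalent to $|\cdot|_p$. Finally we fix the parameters. Choose $k\ge5$ with $6C_2/(k-2)\le\varepsilon/2$, and then $\delta\in(0,1/2)$ with $2\delta(C_2+C_k)\le\varepsilon/2$. The last estimate is then \eqref{peeling}.
\end{proof}

\section{Conclusions}
This completes the proof of Theorem \ref{main}. Uniform decay of the scalar field, and of the averaged electromagnetic field, needs neither smallness nor weights. For the scalar field the rate is optimal for every weight $0<\gamma<2$. Pointwise decay of $F$ and $D\phi$ persists below the scale invariant weight.

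Two questions are left open. The first is whether $F$ and $D\phi$ decay pointwise for every $\gamma>0$. Our restriction to $\gamma$ near $1$ comes from the size of the exponents in Proposition \ref{polynomial}. The second is whether \eqref{peeling} can be improved near the light cone to the rates of linear fields.

\end{document}
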